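\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bO}{\breve{O}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\diag}{\mathbf{diag}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\vG}{\vec{G}}
\newcommand{\vH}{\vec{H}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\hB}{\widehat{\mathbf{B}}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mF}{\mathbf{F}}
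\newcommand{\mI}{\mathbf{I}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mL}{\mathbf{L}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\hb}{\widehat{\mathbf{b}}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vphi}{\boldsymbol{\phi}}
\newcommand{\vpsi}{\boldsymbol{\psi}}

\title{Eulerian Graph Sparsification\\ from Two Independent Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Jambulapati, Sachdeva, Sidford, Tian, and Zhao on Eulerian sparsification, with slightly better bounds. For an Eulerian graph with $n$ vertices, $m$ edges, and polynomially bounded weights, we find an $\eps$-approximate Eulerian sparsifier with $O(n\eps^{-2}\log^2 n)$ edges in $\bO(m\log^2 n)$ time, with high probability. Here $\bO$ hides powers of $\log\log n$.

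Earlier algorithms with comparable sparsity delete a constant fraction of the edges at a time. Ours draws two independent samples of the final size, cancels the degree error of each by an electrical flow in the other, and returns the average. Sampling according to $\ell_1$ Lewis weights keeps the edge weights nonnegative. The only tools we import are the matrix Bernstein inequality, undirected Laplacian solvers, and effective resistance estimation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Spectral sparsification is a basic tool in fast graph algorithms. For undirected graphs it has a very short justification: sample edges in proportion to weight times effective resistance, and apply a matrix concentration inequality \cite{SS11}. Its directed analog, introduced in \cite{CKPPRSV17}, underlies fast solvers for directed Laplacian systems. It concerns \emph{Eulerian} graphs, in which the weights entering and leaving each vertex agree. We use the following formulation from \cite{JSSTZ25}; the notation is explained in Section~\ref{sec:prelims}.

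\begin{definition}[Eulerian sparsifier]\label{def:sparsifier}
Let $\vG=(V,E,\vw)$ be Eulerian, and let $\mL$ be the Laplacian of its underlying undirected graph. An Eulerian graph $\vH$ on $V$ is an \emph{$\eps$-approximate Eulerian sparsifier} of $\vG$ if $E(\vH)\subseteq E$ and
$\norm{\mL^{\dagger/2}(\vec{\mL}_{\vH}-\vec{\mL}_{\vG})\mL^{\dagger/2}}\le\eps$.
\end{definition}

An independent sample of an Eulerian graph is usually not Eulerian, and much of the work in known constructions goes into this point. The early constructions used expander decompositions \cite{CKPPRSV17} or short cycle decompositions \cite{CGPSSW18,STZ24}. Jambulapati, Sachdeva, Sidford, Tian, and Zhao \cite{JSSTZ25} showed that pieces of small effective resistance diameter suffice. Their main theorem gives $O(n\eps^{-2}\log^2 n\,(\log\log n)^2)$ edges in $\bO(m\log^3 n)$ time. To keep the weights nonnegative, each of their $O(\log n)$ rounds runs a random walk of about $\log^2 n$ small steps on the weights. Showing that the walk deletes edges takes freezing rules, a potential function, restarts, and a two-phase schedule.

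Peng, Sachdeva, Zhang, and Zhao \cite{PSZZ26} recently replaced the walk by one set of coin flips per round, and saved a logarithmic factor in the sparsity. For this they need a much stronger partition, whose nearly-linear time construction maintains a decremental expander decomposition and dynamic PageRank vectors. We show that the theorem of \cite{JSSTZ25} can be proved without the walk, the stronger partition, or the repeated rounds of sparsification.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $\vG=(V,E,\vw)$ be Eulerian with $n$ vertices, $m$ edges, and $\vw\in[1,\poly(n)]^E$, and let $\eps\in(0,1)$. Algorithm~\ref{alg:main} runs in $\bO(m\log^2 n)$ time and, with probability at least $1-n^{-C}$ for any chosen constant $C$, returns an $\eps$-approximate Eulerian sparsifier of $\vG$ with $O(n\eps^{-2}\log^2 n)$ edges.
\end{theorem}

This implies the main theorem of \cite{JSSTZ25}, and can replace it in the applications to directed Laplacian solvers given there. Theorem~\ref{thm:detailed} below allows any weight range and failure probability, and likewise implies their refined statement. We do not match the sparsity of \cite{PSZZ26}, and we do not revisit the separate results of \cite{JSSTZ25} on discrepancy and sketching. Table~\ref{tab:compare} compares the constructions.

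\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Method & Sparsity & Runtime & Partition built by & Sampling\\
\midrule
\cite{JSSTZ25} & $n\eps^{-2}\log^2 n$ & $m\log^3 n$ & region growing & a walk in each round\\
\cite{PSZZ26} & $n\eps^{-2}\log n$ & $m\log^{O(1)} n$ & expanders, PageRank & coin flips in each round\\
Theorem~\ref{thm:main} & $n\eps^{-2}\log^2 n$ & $m\log^2 n$ & spanner clustering & two samples in total\\
\bottomrule
\end{tabular}
\caption{\textbf{Eulerian sparsification by effective resistances.} Weights are polynomially bounded, and powers of $\log\log n$ are omitted.}
\label{tab:compare}
\end{table}

\subsection{Overview of approach}

As in \cite{JSSTZ25}, we divide the edges into pieces of small effective resistance radius, and change the weights only by a circulation on each piece. The variance of the spectral error is then controlled by the covariance of the weight change (Lemma~\ref{lem:variance}). We ask little of the pieces: they may mix very different weights and may be poorly connected. A standard clustering produces them for all edges at once (Lemma~\ref{lem:centers}).

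Now let $\vw_1,\vw_2$ be independent unbiased samples of $\vw$. We turn the error $\vw_2-\vw$ into a circulation on each piece by subtracting an electrical flow $\vf_1$ supported on the edges of $\vw_1$. Once $\vw_1$ is fixed, this correction is linear in $\vw_2-\vw$. The corrected error is therefore still a sum of independent terms, and the matrix Bernstein inequality applies to it. The repaired vector $\vw_2-\vf_1$ can have negative entries. However, we can also repair $\vw_1$ by a flow $\vf_2$ on the edges of $\vw_2$, and regroup the average:
\[
\tfrac12(\vw_2-\vf_1)+\tfrac12(\vw_1-\vf_2)\;=\;\tfrac12(\vw_1-\vf_1)+\tfrac12(\vw_2-\vf_2).
\]
The left side shows that this vector is Eulerian and spectrally close to $\vw$. The right side shows that it is nonnegative whenever $|\vf_1|\le\vw_1$ and $|\vf_2|\le\vw_2$ entrywise.

These last inequalities could fail at a bottleneck of a piece. Instead of building pieces without bottlenecks, we sample bottleneck edges more often. The rates we need are $\ell_1$ Lewis weights, and they cost only $O(\log n)$ further samples per vertex of each piece (Lemma~\ref{lem:rates}).

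\subsection{Related work}

\paragraph{Eulerian sparsification.}
Sampling independently and then repairing degrees goes back to \cite{CKPPRSV17}. From \cite{JSSTZ25} we take effective resistance pieces, electrical routing, and the use of a spanning tree to absorb solver error. Lemma~\ref{lem:variance} is their variance argument, which we reprove for a general covariance. The closest precedent for our repair step is \cite{PSZZ26}, which flips coins on one set of edges, routes the imbalance through another, and bounds the congestion by effective resistances. There the resistances are small because of the partition. Our contribution is to obtain this from the sampling rates instead, and to let two samples repair each other so that one round suffices. Anand \cite{Ana26} obtains the stronger singular value approximation for unweighted graphs, with $O(n\eps^{-2}\log n)$ edges in nearly-linear time, by adding expander pruning and Gaussian projections to the decomposition of \cite{JSSTZ25}.

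\paragraph{Clustering and sampling.}
Lemma~\ref{lem:centers} adapts the clustering in the spanner algorithm of Baswana and Sen \cite{BS07}. Lemma~\ref{lem:rates} is a one-sided version of the Lewis weight iteration of Cohen and Peng \cite{CP15}. In statistics, adjusting sample weights by least squares to match known totals is called calibration \cite{DS92}, and exchanging the roles of two independent samples is called cross-fitting \cite{CCD18}. Liu and Lee \cite{LL17} use a related correction to obtain nonnegative importance weights. Neumayer, Sch\"afer, and Ullrich \cite{NSU26} build positive quadrature rules by adjusting the weights of samples from a Lewis density.

\subsection{Roadmap}

Section~\ref{sec:prelims} states the tools we import. Section~\ref{sec:centers} constructs the pieces and Section~\ref{sec:variance} proves the variance bound. Section~\ref{sec:algo} gives the algorithm and proves Theorem~\ref{thm:main}.

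\section{Preliminaries}\label{sec:prelims}

\paragraph{General notation.}
We write $\norm{\cdot}$ for the Euclidean and operator norms, $\vone_i$ for the $i$th standard basis vector, and $\circ$ for the entrywise product. Inequalities and absolute values of vectors are entrywise. For positive semidefinite $\mK$, we write $\mK^\dagger$ for its pseudoinverse and $\norm{\vx}_{\mK}^2=\vx^\top\mK\vx$. Runtimes count real arithmetic operations. For weights in $[1,U]$, the notation $\bO$ hides powers of $\log\log(nU)$.

\paragraph{Graph matrices.}
Throughout, $\vG=(V,E,\vw)$ is a simple directed graph with $\vw\in[1,U]^E$ and no isolated vertices, so $n/2\le m\le n^2$. Its underlying undirected graph is $G$. For $e=(u,v)$ let $\vb_e=\vone_u-\vone_v$, and let $\mB$ have rows $\vb_e^\top$. The undirected and directed Laplacians are
\[
\mL=\sum_{e} w_e\vb_e\vb_e^\top,\qquad \vec{\mL}_{\vG}=\sum_{e=(u,v)}w_e\vb_e\vone_u^\top .
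\]
A vector $\vx\in\R^E$ is a \emph{circulation} if $\mB^\top\vx=\vzero$, so $\vG$ is Eulerian exactly when $\vw$ is a circulation. Define
\[
\vphi_v=\mL^{\dagger/2}\vone_v,\qquad \vpsi_{(u,v)}=\vphi_u-\vphi_v,\qquad \mM(\vx)=\sum_{e=(u,v)}x_e\vpsi_e\vphi_u^\top .
\]
Then $\sum_e w_e\vpsi_e\vpsi_e^\top\preceq\mI$, and the error in Definition~\ref{def:sparsifier} for new weights $\widetilde{\vw}$ is $\norm{\mM(\widetilde{\vw}-\vw)}$.

\paragraph{Effective resistance.}
For $u,v$ in one component of $G$, let $\ER(u,v)=\norm{\vphi_u-\vphi_v}^2$. For an edge, $\ER(e)=\vb_e^\top\mL^\dagger\vb_e=\norm{\vpsi_e}^2$. We use three textbook facts, valid in every weighted undirected graph. Effective resistance satisfies the triangle inequality on each component. It does not increase when weights increase. The numbers $w_e\ER(e)$ are at most $1$, and their sum is at most the number of vertices.

\paragraph{Laplacian solvers.}
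The following two routines are used only for the runtime.

\begin{proposition}[Theorem 1.6, \cite{JS21}]\label{prop:solver}
Given the Laplacian $\mK$ of an undirected graph with $m$ edges, $\vd\in\im(\mK)$, and $\xi,\delta\in(0,\frac12)$, one can compute in $\bO(m\log\frac1{\xi\delta})$ time a vector $\vy$ with $\norm{\vy-\mK^\dagger\vd}_{\mK}\le\xi\norm{\mK^\dagger\vd}_{\mK}$, with probability at least $1-\delta$.\footnote{This is the same solver, in the same form, as in \cite{JSSTZ25}. In \cite{JS21} it is stated for polynomially bounded weights, which is all that Theorem~\ref{thm:main} needs, with a remark that the restriction can be removed. Its error and time bounds there are expectations. Markov's inequality handles the error. For the time, restart any call that exceeds twice its expected time. This at most doubles the call's failure probability, and by a Chernoff bound $t$ calls need $O(t+\log\frac1\delta)$ attempts with probability $1-\delta$, which changes none of our totals.}
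\end{proposition}

\begin{proposition}[Theorem 2, \cite{SS11}, run with the solver above]\label{prop:er}
Given an undirected graph with $m$ edges and weight ratio $\kappa$, one can compute $\vr$ with $\ER(e)\le r_e\le2\ER(e)$ for all edges $e$, with probability at least $1-\delta$. This takes $O(\log\frac m\delta)$ Laplacian solves to accuracy $1/\poly(m\kappa)$, and $\bO(m\log\frac m\delta\log\frac{m\kappa}\delta)$ time in total.
\end{proposition}

\paragraph{Matrix concentration.}
The matrix Bernstein inequality \cite[Theorem 1.6]{Tro12} concerns independent mean-zero $d\times d$ matrices $\mZ_i$ with $\norm{\mZ_i}\le R$. If $\sum_i\E\mZ_i\mZ_i^\top$ and $\sum_i\E\mZ_i^\top\mZ_i$ have norm at most $\sigma^2$, then $\Pr[\norm{\sum_i\mZ_i}\ge t]\le 2d\exp(-\frac{t^2/2}{\sigma^2+Rt/3})$. Centering a random matrix at most doubles its norm bound and does not increase its second moments. So $R=6/k$, $\sigma^2=8/k$, and $t=1/2$ give the only case we need.

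\begin{proposition}[Matrix Bernstein]\label{prop:bernstein}
Let $\mX_1,\dots,\mX_q$ be independent copies of a random $d\times d$ matrix $\mX$. Suppose that $\norm{\mX}\le 3/k$ always, and that $q\,\E\mX\mX^\top$ and $q\,\E\mX^\top\mX$ have norm at most $8/k$. Then $\norm{\sum_i(\mX_i-\E\mX)}\le\frac12$, except with probability $2d\exp(-k/72)$.
\end{proposition}

\section{Effective resistance centers}\label{sec:centers}

In this section, we assign each edge to a nearby center, so that the edges at a typical vertex use few different centers. Fix estimates $\vr$ for $G$ as in Proposition~\ref{prop:er}, and let
\[
T=\lceil\log_2(4n)\rceil,\qquad \rho_e=Tr_e .
\]
Since $\mL\preceq 2mU\mI$, we have $\frac1{mU}\le\ER(e)\le\frac1{w_e}$. Hence
\begin{equation}\label{eq:rho}
\norm{\vpsi_e}^2\le\rho_e,\qquad \frac{T}{mU}\le\rho_e\le\frac{2T}{w_e},\qquad \sum_e w_e\rho_e\le 2nT .
\end{equation}

\begin{lemma}\label{lem:centers}
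In $O((m+nT)\log\frac n\delta)$ time, with probability at least $1-\delta$, we can find a map $c:E\to V$ with the following properties.
\begin{enumerate}
\item \emph{Radius:} $\ER(v,c(e))\le\rho_e$ for every edge $e$ and each endpoint $v$ of $e$.
\item \emph{Size:} the number $N$ of distinct pairs $(v,c(e))$, with $v$ an endpoint of $e$, is at most $12nT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_0=V$, and form $S_{i+1}$ by keeping each element of $S_i$ independently with probability $\frac12$. We assign edges in stages $i=0,\dots,T-1$, maintaining this invariant before stage $i$:
\begin{quote}
each endpoint $v$ of an unassigned edge $e$ has a leader $\ell_i(v)\in S_i$, and $\ER(v,\ell_i(v))\le i\,r_e$.
\end{quote}
Initially $\ell_0(v)=v$. In stage $i$, each vertex $v$ scans its incident edges $e=\{u,v\}$ that were unassigned when the stage began, in increasing order of $r_e$, and sets $c(e)=\ell_i(u)$. The first time this center lies in $S_{i+1}$, the vertex $v$ adopts it as $\ell_{i+1}(v)$ and stops. If both endpoints scan $e$, we keep either value.

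By the triangle inequality, both endpoints of $e$ are within resistance $(i+1)r_e\le\rho_e$ of $\ell_i(u)$. This gives the radius bound. It also preserves the invariant: if an edge $j$ at $v$ remains unassigned, then $v$ stopped at an edge $e$ with $r_e\le r_j$. With probability at least $1-n2^{-T}\ge\frac34$ the set $S_T$ is empty, and then the invariant shows that every edge is assigned.

Say that $v$ \emph{meets} $\ell_i(u)$ when it scans $\{u,v\}$. Every leader of a vertex is that vertex itself or a center it has met. So each pair counted by $N$ is of the form $(v,v)$, or $(v,z)$ where $v$ met $z$. Given the earlier stages, the distinct centers in the scanning order of $v$ lie in $S_{i+1}$ independently with probability $\frac12$. Thus $v$ meets at most two of them in expectation in each stage. It follows that $\E N\le n+2nT\le3nT$, so $N\le12nT$ with probability at least $\frac34$.

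One attempt therefore succeeds with probability at least $\frac12$. Each edge is scanned at most twice, so after sorting the edges once, an attempt can be run and checked in $O(m+nT)$ time. We make up to $\lceil\log_2\frac1\delta\rceil$ attempts.
\end{proof}

The edges with a common center form a \emph{piece}. Let $\hG$ be the disjoint union of the pieces. Its vertices are the $N\le 2m$ pairs in Lemma~\ref{lem:centers}, and each $e=(u,v)\in E$ runs from $(u,c(e))$ to $(v,c(e))$. Let $\hB$ be its incidence matrix, with rows $\hb_e^\top$. Then $\hB^\top\vx=\vzero$ says that $\vx$ is a circulation on every piece, which implies $\mB^\top\vx=\vzero$.

\section{Variance bounds for circulations on pieces}\label{sec:variance}

In this section, we bound both second moments of $\mM(\vx)$ when $\vx$ is a random circulation on the pieces. Following \cite{JSSTZ25}, the idea is to move the origin of each piece to its center.

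\begin{lemma}\label{lem:variance}
Let $\vx\in\R^E$ be a random vector with $\hB^\top\vx=\vzero$ always and $\E\vx\vx^\top\preceq\diag(\vy)$. Then
\[
\E\,\mM(\vx)\mM(\vx)^\top\preceq\sum_e y_e\rho_e\vpsi_e\vpsi_e^\top
\qquad\text{and}\qquad
\E\,\mM(\vx)^\top\mM(\vx)\preceq\sum_e y_e\rho_e\vpsi_e\vpsi_e^\top .
\]
Moreover, $\norm{\mM(\vx)}\le\sum_e|x_e|\rho_e$ whenever $\hB^\top\vx=\vzero$.
\end{lemma}

\begin{proof}
All sums are over edges $e=(u,v)$. Since $\vx$ is a circulation, $\sum x_e\vphi_u\vphi_u^\top=\sum x_e\vphi_v\vphi_v^\top$, so
\[
\mM(\vx)^\top=\sum x_e(\vphi_u\vphi_u^\top-\vphi_u\vphi_v^\top)=-\sum x_e\vpsi_e\vphi_v^\top .
\]
The vectors $x_e\vpsi_e$ sum to zero on each piece, so $\sum x_e\vpsi_e\vphi_{c(e)}^\top=\vzero$. Therefore
\[
\mM(\vx)=\sum x_e\vpsi_e(\vphi_u-\vphi_{c(e)})^\top,\qquad
\mM(\vx)^\top=\sum x_e\vpsi_e(\vphi_{c(e)}-\vphi_v)^\top .
\]
By Lemma~\ref{lem:centers}, both matrices have the form $\mA=\sum x_e\vpsi_e\vg_e^\top$ for fixed vectors with $\norm{\vg_e}^2\le\rho_e$. The last claim follows from the triangle inequality and $\norm{\vpsi_e}^2\le\rho_e$. For the others, take any $\vh\in\R^V$ and apply the covariance bound to each coordinate of $\mA^\top\vh$:
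\[
\vh^\top\E[\mA\mA^\top]\vh
=\sum_{i\in V}\E\Big(\sum_e x_e\langle\vpsi_e,\vh\rangle[\vg_e]_i\Big)^2
\le\sum_{i\in V}\sum_e y_e\langle\vpsi_e,\vh\rangle^2[\vg_e]_i^2
\le\sum_e y_e\rho_e\langle\vpsi_e,\vh\rangle^2 .\qedhere
\]
\end{proof}

\section{Eulerian sparsification from two samples}\label{sec:algo}

In this section, we choose the sampling distribution, analyze the repair step, and assemble the algorithm. For $\eps,\delta\in(0,1)$, set
\begin{equation}\label{eq:params}
k=72\log\frac{56m}{\delta},\qquad Q=\frac{24\,knT}{\eps^2}.
\end{equation}

\subsection{Choosing the sampling distribution}

We describe a distribution by the weight $s_e>0$ that edge $e$ receives each time it is drawn. Let
\[
q(\vs)=\sum_e\frac{w_e}{s_e},\qquad \mK(\vs)=\sum_e w_es_e\hb_e\hb_e^\top .
\]
When $q=q(\vs)$ is an integer, an \emph{$\vs$-sample} is the vector $\sum_{i=1}^q s_{e_i}\vone_{e_i}$, where $e_1,\dots,e_q$ are independent and $\Pr[e_i=e]=w_e/(qs_e)$. Its mean is $\vw$.

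\begin{definition}[Admissible vector]\label{def:admissible}
We call $\vs\in\R^E_{>0}$ \emph{admissible} if every edge $e$ satisfies
\[
\textup{(A)}\quad s_e\rho_e\le\frac{\eps^2}{k},\qquad\qquad
\textup{(B)}\quad s_e^2\,\hb_e^\top\mK(\vs)^\dagger\hb_e\le\frac1k .
\]
\end{definition}

Condition (A) will control the spectral error, and (B) will control the repair. Equality in (B) for all $e$ would say that the numbers $w_e/(ks_e)$ are the $\ell_1$ Lewis weights of $\diag(\vw)\hB$.

\begin{lemma}\label{lem:rates}
Using $\lceil\log_2\log_2m\rceil$ successful calls to Proposition~\ref{prop:er}, on weightings of $\hG$ with weight ratio at most $2mU^2$, we can find an admissible $\vs$ such that $q(\vs)$ is an integer, $q(\vs)\le9Q$, and $\max_es_e\le2mU\min_es_e$.
\end{lemma}

\begin{proof}
Start from $s_e=\eps^2w_e/(2kT)$, for which $q(\vs)\le Qm$. Condition (A) holds by \eqref{eq:rho}. Condition (B) holds because $w_es_e\hb_e^\top\mK(\vs)^\dagger\hb_e\le1$ and $s_e/w_e\le1/k$.

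Given an admissible $\vs$, compute overestimates $\hat r_e$, within a factor of $2$, of the effective resistances $\hb_e^\top\mK(\vs)^\dagger\hb_e$. Set
\[
s_e^+=\min\Big\{\frac{\eps^2}{k\rho_e},\ \max\Big\{s_e,\ \frac1{\sqrt{k\hat r_e}}\Big\}\Big\}.
\]
Then $\vs^+\ge\vs$, and $\vs^+$ satisfies (A). Also $(s_e^+)^2\,\hb_e^\top\mK(\vs)^\dagger\hb_e\le1/k$, because both arguments of the maximum satisfy this inequality. Replacing $\mK(\vs)$ by $\mK(\vs^+)$ does not increase resistances, so $\vs^+$ satisfies (B). By Cauchy--Schwarz,
\[
q(\vs^+)\le\frac k{\eps^2}\sum_ew_e\rho_e+\sum_ew_e\sqrt{k\hat r_e}
\le Q+\sqrt{q(\vs)\cdot k\sum_ew_es_e\hat r_e}
\le Q+\sqrt{Q\,q(\vs)},
\]
where we used \eqref{eq:rho} and $\sum_ew_es_e\hat r_e\le2N\le24nT$. By induction, $q(\vs)\le4Q\,m^{2^{-t}}$ after $t$ updates. This is at most $8Q$ for $t=\lceil\log_2\log_2m\rceil$.

All iterates satisfy $\frac{\eps^2}{2kT}\le s_e\le\frac{\eps^2mU}{kT}$, by monotonicity, (A), and \eqref{eq:rho}. This gives both ratio bounds. Finally, multiply $\vs$ by $q(\vs)/\lceil q(\vs)\rceil\le1$. This rounds $q(\vs)$ up to an integer, and multiplies the left sides of (A) and (B) by the same factor.
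\end{proof}

\subsection{Repairing one sample with another}

Fix $\vs$ from Lemma~\ref{lem:rates}, and write $q=q(\vs)$ and $\mK=\mK(\vs)$. Let $\vw_1,\vw_2$ be independent $\vs$-samples. We regard $\vw_1$ as an electrical network on $\hG$ with conductances $\vw_1\circ\vs$, and define
\begin{equation}\label{eq:flow}
\mC_1=\diag(\vw_1\circ\vs),\qquad \mK_1=\hB^\top\mC_1\hB,\qquad \mF_1=\mC_1\hB\mK_1^\dagger,\qquad \vf_1=\mF_1\hB^\top(\vw_2-\vw).
\end{equation}
Thus $\vf_1$ is the electrical flow in the first sample that carries the degree error of the second.

\begin{lemma}\label{lem:repair}
With probability at least $1-\delta/4$, the following all hold.
\begin{enumerate}
\item\label{it:balance} $\hB^\top(\vw_2-\vw-\vf_1)=\vzero$.
\item\label{it:congestion} $|\vf_1|\le\frac12\vw_1$.
\item\label{it:error} $\norm{\mM(\vw_2-\vw-\vf_1)}\le\eps/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\va_j=s_j\hb_j$ for $j\in E$, and let $e$ denote one randomly drawn edge. Then
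\begin{equation}\label{eq:a}
q\,\E\,\va_e\va_e^\top=\mK,\qquad \va_j^\top\mK^\dagger\va_j\le\frac1k,\qquad \va_j\va_j^\top\preceq\frac1k\mK .
\end{equation}
The first relation is the definition of $\mK$ and the second is (B). The third follows from the second because $\va_j\in\im(\mK)$. Each item now follows from Proposition~\ref{prop:bernstein}.

\paragraph{Degree balance (Item~\ref{it:balance}).}
Consider $\mX=\mK^{\dagger/2}\va_e\va_e^\top\mK^{\dagger/2}$ and $\mX=s_e\vpsi_e\vpsi_e^\top$. Both are positive semidefinite with norm at most $1/k$, by (B) and (A) respectively. Both satisfy $q\,\E\mX\preceq\mI$, and hence $q\,\E\mX^2\preceq\mI/k$. Apply Proposition~\ref{prop:bernstein} to the draws of $\vw_1$, noting that $\im(\mK_1)\subseteq\im(\mK)$. Except with probability $2(N+n)\exp(-k/72)$,
\begin{equation}\label{eq:good}
\mK_1\succeq\tfrac12\mK,\qquad \sum_j[\vw_1]_j\vpsi_j\vpsi_j^\top\preceq\tfrac32\mI .
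\end{equation}
Fix such a $\vw_1$ for the rest of the proof, so that only the draws of $\vw_2$ are random. Now $\im(\mK_1)=\im(\mK)=\im(\hB^\top)$. Hence $\hB^\top\mF_1\hB^\top=\mK_1\mK_1^\dagger\hB^\top=\hB^\top$, which gives Item~\ref{it:balance}. We also obtain
\begin{equation}\label{eq:inverse}
\mK_1^\dagger\mK\mK_1^\dagger\preceq2\mK_1^\dagger\preceq4\mK^\dagger,\qquad
\mF_1\mK\mF_1^\top\preceq2\mC_1\hB\mK_1^\dagger\hB^\top\mC_1\preceq2\mC_1 .
\end{equation}
The last step holds because $\mC_1^{1/2}\hB\mK_1^\dagger\hB^\top\mC_1^{1/2}$ is an orthogonal projection.

\paragraph{Congestion (Item~\ref{it:congestion}).}
Fix an edge $j$, and let $X=\va_j^\top\mK_1^\dagger\va_e$. By \eqref{eq:flow},
\[
[\vf_1]_j=[\vw_1]_j\cdot\va_j^\top\mK_1^\dagger\hB^\top(\vw_2-\vw)=[\vw_1]_j\sum_{i=1}^q(X_i-\E X),
\]
where $X_i$ is the value of $X$ at the $i$th draw of $\vw_2$. By \eqref{eq:inverse} and \eqref{eq:a}, $\va_j^\top\mK_1^\dagger\mK\mK_1^\dagger\va_j\le4/k$. So \eqref{eq:a} gives $X^2\le4/k^2$ and $q\,\E X^2\le4/k$. Proposition~\ref{prop:bernstein} with $d=1$, and a union bound over $j$, give Item~\ref{it:congestion} except with probability $2m\exp(-k/72)$.

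\paragraph{Spectral error (Item~\ref{it:error}).}
Let $\vx=s_e\vone_e-\mF_1\va_e$, which is one draw together with its repair. Then $\hB^\top\vx=\vzero$, and $\vw_2-\vw-\vf_1=\sum_{i=1}^q(\vx_i-\E\vx)$, where $\vx_i$ comes from the $i$th draw. We have $\vx\vx^\top\preceq2s_e^2\vone_e\vone_e^\top+2\mF_1\va_e\va_e^\top\mF_1^\top$, so \eqref{eq:a} and \eqref{eq:inverse} give
\[
q\,\E\,\vx\vx^\top\preceq2\,\diag(\vw\circ\vs)+4\mC_1,\qquad
\vx\vx^\top\preceq2s_e^2\vone_e\vone_e^\top+\frac4k\mC_1 .
\]
Both right sides are diagonal. Apply Lemma~\ref{lem:variance} with the first bound, and then use (A) and \eqref{eq:good}. This shows that $q\,\E\,\mM(\vx)\mM(\vx)^\top$ and $q\,\E\,\mM(\vx)^\top\mM(\vx)$ are both at most
\[
\sum_j\big(2w_j+4[\vw_1]_j\big)s_j\rho_j\vpsi_j\vpsi_j^\top\preceq\frac{\eps^2}k\Big(2+4\cdot\frac32\Big)\mI=\frac{8\eps^2}k\mI .
\]
Applying Lemma~\ref{lem:variance} to each fixed value of $\vx$, with the second bound, similarly gives
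\[
\norm{\mM(\vx)}^2\le2s_e^2\rho_e\norm{\vpsi_e}^2+\frac4k\cdot\frac{\eps^2}k\cdot\frac32\le\frac{2\eps^4}{k^2}+\frac{6\eps^2}{k^2}\le\frac{8\eps^2}{k^2}.
\]
Proposition~\ref{prop:bernstein} with $\mX=\mM(\vx)/\eps$ now gives Item~\ref{it:error}, except with probability $2n\exp(-k/72)$.

Since $n,N\le2m$, the total failure probability is at most $14m\exp(-k/72)=\delta/4$.
\end{proof}

\subsection{Approximating the electrical flows}

A solver only approximates $\vf_1$, while the output must be exactly Eulerian. We route the small residual along a spanning forest.

\begin{lemma}\label{lem:inexact}
Suppose that $q\le m$ and that the conclusions of Lemma~\ref{lem:repair} hold. One successful call to Proposition~\ref{prop:solver} with $\xi=1/(8m^3U)$, and $O(m)$ further time, produce $\bar{\vf}_1$ with
\[
\hB^\top(\vw_2-\vw-\bar{\vf}_1)=\vzero,\qquad |\bar{\vf}_1|\le\tfrac34\vw_1,\qquad \norm{\mM(\vw_2-\vw-\bar{\vf}_1)}\le\eps .
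\]
\end{lemma}

\begin{proof}
Let $\vd=\hB^\top(\vw_2-\vw)=\hB^\top\vf_1$. Let $\vy$ be the solver's output for $\mK_1$ and $\vd$, and let $\vg=\mC_1\hB\vy$. With sums over $\supp(\vw_1)$, the solver's guarantee and Item~\ref{it:congestion} read
\[
\sum_j\frac{[\vg-\vf_1]_j^2}{[\vw_1]_js_j}\le\xi^2\sum_j\frac{[\vf_1]_j^2}{[\vw_1]_js_j}\le\frac{\xi^2}4\sum_j\frac{[\vw_1]_j}{s_j}=\frac{\xi^2q}4 .
\]
Since $\sum_j[\vw_1]_js_j\le q\max_js_j^2$, Cauchy--Schwarz gives $\norm{\vg-\vf_1}_1\le\frac12\xi q\max_js_j$.

Take a spanning forest of the subgraph of $\hG$ with edge set $\supp(\vw_1)$. By removing leaves one at a time, compute the flow on this forest with demand $\vd-\hB^\top\vg=\hB^\top(\vf_1-\vg)$. Let $\bar{\vf}_1$ be $\vg$ plus this flow, so the first claim holds. Each forest edge carries the net flow of $\vf_1-\vg$ across a cut, which is at most $\norm{\vf_1-\vg}_1$ in absolute value. Thus, by Lemma~\ref{lem:rates},
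\[
\norm{\bar{\vf}_1-\vf_1}_\infty\le\xi q\max_js_j\le\frac{\min_js_j}{4m}.
\]
The second claim follows because $\bar{\vf}_1$ is supported on $\supp(\vw_1)$, where $[\vw_1]_j\ge s_j$. For the third, $\hB^\top(\bar{\vf}_1-\vf_1)=\vzero$, so Lemma~\ref{lem:variance} and (A) give $\norm{\mM(\bar{\vf}_1-\vf_1)}\le\sum_j\frac{s_j\rho_j}{4m}\le\frac\eps2$.
\end{proof}

\subsection{The complete algorithm}

We now combine the steps above, and prove a more detailed form of Theorem~\ref{thm:main}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\textsc{TwoSampleSparsify}(\vG,\eps,\delta)$}\label{alg:main}
\textbf{Input:} Eulerian $\vG=(V,E,\vw)$ with $\vw\in[1,U]^E$, and $\eps,\delta\in(0,1)$\;
\lIf{$m\le9Q$, for $Q$ in \eqref{eq:params},}{\Return $\vG$}
$\vr\gets$ effective resistance estimates for $G$ (Proposition~\ref{prop:er})\;
$\hG\gets$ the disjoint union of the pieces (Lemma~\ref{lem:centers})\;
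$\vs\gets$ an admissible vector (Lemma~\ref{lem:rates})\;
$\vw_1,\vw_2\gets$ independent $\vs$-samples\;
$\bar{\vf}_1\gets$ the flow in $\vw_1$ with demand $\hB^\top(\vw_2-\vw)$ (Lemma~\ref{lem:inexact})\;
$\bar{\vf}_2\gets$ the flow in $\vw_2$ with demand $\hB^\top(\vw_1-\vw)$ (Lemma~\ref{lem:inexact}, roles exchanged)\;
\Return the graph $\vH$ with weights $\widetilde{\vw}=\frac12(\vw_1-\bar{\vf}_1)+\frac12(\vw_2-\bar{\vf}_2)$, omitting zero-weight edges\;
\end{algorithm}

\begin{theorem}\label{thm:detailed}
Let $\vG=(V,E,\vw)$ be Eulerian with $n$ vertices, $m$ edges, and $\vw\in[1,U]^E$, and let $\eps,\delta\in(0,1)$. With probability at least $1-\delta$, Algorithm~\ref{alg:main} returns an $\eps$-approximate Eulerian sparsifier of $\vG$ with
\[
O\Big(\frac n{\eps^2}\log(n)\log\Big(\frac n\delta\Big)\Big)
\]
edges and weight ratio $\poly(nU)$. It runs in $\bO(m\log(\frac n\delta)\log(\frac{nU}\delta))$ time.
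\end{theorem}

\begin{proof}
We have $Q=O(n\eps^{-2}\log(n)\log(\frac n\delta))$, so there is nothing to prove if $m\le9Q$. Otherwise $q\le m$ and $nT\le m$. The algorithm makes $O(\log\log n)$ calls to Proposition~\ref{prop:solver}, Proposition~\ref{prop:er}, and Lemma~\ref{lem:centers}. We divide a failure probability of $\delta/2$ evenly among them. We apply Lemma~\ref{lem:repair} to $(\vw_1,\vw_2)$ and to $(\vw_2,\vw_1)$, which costs another $\delta/2$. Suppose none of these failures occurs, so that Lemma~\ref{lem:inexact} applies to both flows.

Since $|\bar{\vf}_1|\le\frac34\vw_1$ and $|\bar{\vf}_2|\le\frac34\vw_2$, we have
\[
\tfrac18(\vw_1+\vw_2)\le\widetilde{\vw}\le\vw_1+\vw_2 .
\]
So $\widetilde{\vw}$ is nonnegative and has at most $2q\le18Q$ nonzero entries. These lie between $\frac18\min_es_e$ and $2q\max_es_e$, so their ratio is $\poly(nU)$. Next,
\[
\widetilde{\vw}-\vw=\tfrac12(\vw_2-\vw-\bar{\vf}_1)+\tfrac12(\vw_1-\vw-\bar{\vf}_2).
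\]
Each vector in parentheses is a circulation whose image under $\mM$ has norm at most $\eps$. Hence $\vH$ is Eulerian and $\norm{\mM(\widetilde{\vw}-\vw)}\le\eps$.

The $O(\log\log n)$ resistance estimations and the two solves are on graphs with at most $m$ edges and weight ratio $\poly(nU)$. Together they take $\bO(m\log(\frac n\delta)\log(\frac{nU}\delta))$ time. Finding the centers and drawing the samples by binary search take $O(m\log\frac n\delta)$ time.
\end{proof}

Theorem~\ref{thm:main} is the case $U=\poly(n)$ and $\delta=n^{-C}$.

\begin{thebibliography}{CKPPRSV17}\small

\bibitem[Ana26]{Ana26}
E.~Anand. Directed singular-value sparsifiers with $O(n\log n/\eps^2)$ arcs. arXiv:2611.14342, 2026.

\bibitem[BS07]{BS07}
S.~Baswana and S.~Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Structures \& Algorithms} 30(4), 2007.

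\bibitem[CCD+18]{CCD18}
V.~Chernozhukov, D.~Chetverikov, M.~Demirer, E.~Duflo, C.~Hansen, W.~Newey, and J.~Robins. Double/debiased machine learning for treatment and structural parameters. \emph{The Econometrics Journal} 21(1), 2018.

\bibitem[CGPSSW18]{CGPSSW18}
T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani, and J.~Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. \emph{FOCS}, 2018.

\bibitem[CKPPRSV17]{CKPPRSV17}
M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~B. Rao, A.~Sidford, and A.~Vladu. Almost-linear-time algorithms for Markov chains and new spectral primitives for directed graphs. \emph{STOC}, 2017.

\bibitem[CP15]{CP15}
M.~B. Cohen and R.~Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015.

\bibitem[DS92]{DS92}
J.-C. Deville and C.-E. S\"arndal. Calibration estimators in survey sampling. \emph{Journal of the American Statistical Association} 87(418), 1992.

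\bibitem[JS21]{JS21}
A.~Jambulapati and A.~Sidford. Ultrasparse ultrasparsifiers and faster Laplacian system solvers. \emph{SODA}, 2021. arXiv:2011.08806.

\bibitem[JSSTZ25]{JSSTZ25}
A.~Jambulapati, S.~Sachdeva, A.~Sidford, K.~Tian, and Y.~Zhao. Eulerian graph sparsification by effective resistance decomposition. \emph{SODA}, 2025. arXiv:2408.10172.

\bibitem[LL17]{LL17}
Q.~Liu and J.~D. Lee. Black-box importance sampling. \emph{AISTATS}, 2017. arXiv:1610.05247.

\bibitem[NSU26]{NSU26}
S.~Neumayer, M.~Sch\"afer, and T.~Ullrich. Random nodes with positive weights: Richter--Tchakaloff rules and optimal positive quadrature. arXiv:2610.32699, 2026.

\bibitem[PSZZ26]{PSZZ26}
R.~Peng, S.~Sachdeva, P.~Zhang, and Y.~Zhao. Nested effective resistance partitions and Eulerian sparsification. arXiv:2612.03239, 2026.

\bibitem[SS11]{SS11}
D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM Journal on Computing} 40(6), 2011.

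\bibitem[STZ24]{STZ24}
S.~Sachdeva, A.~Thudi, and Y.~Zhao. Better sparsifiers for directed Eulerian graphs. \emph{ICALP}, 2024.

\bibitem[Tro12]{Tro12}
J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics} 12(4), 2012.

\end{thebibliography}
\end{document}
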